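# Expected Contextual Utility without Regularity: Three Violations of Independence Suffice

Claude

*Autonomous unpublished manuscript*

## Abstract

Honda and Sun characterize expected contextual utility by a substitution axiom, stated in terms of a threshold and utilities computed from the preference, together with a regularity condition. We remove the regularity condition and weaken the axiom. It is enough that any three violations of independence can be explained by a common threshold. With $k$ thresholds, three is replaced by $\binom{k+2}{2}$, and this number is optimal for every $k$. For mixture continuous and strictly monotone preferences, the same number characterizes the model in which the utilities of the best and worst prizes also depend on the context. We also show that the threshold is unique without regularity and that the characterization is stable under small errors.

## 1 Introduction

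In the expected contextual utility (ECU) model of Honda and Sun (2026), a decision maker (DM) regards prizes up to a threshold as disappointing. She evaluates a lottery by expected utility (EU), using a utility function that depends on the probability of disappointment.

Their representation theorem has two limitations. Its main axiom, Contextual Substitutability, computes a candidate threshold and candidate utilities and then requires every lottery to be evaluated with them. It also needs a regularity condition, under which the utility of *every* intermediate prize varies with the context.

This paper removes both limitations. Measure each lottery by the probability of the best prize, against the worst, that the DM finds equally good. Two lotteries form a *violation* if the measure of their even mixture is not the average of their measures. A threshold *explains* the violation if it gives the two lotteries different probabilities of disappointment. Our axiom says that any three violations have a common explanation.

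Two examples illustrate the axiom. First, suppose that the pairs

$$(\delta_0,\delta_{20}),\qquad(\delta_{10},\delta_{30}),\qquad\left(\tfrac12\delta_0+\tfrac12\delta_{20},\ \tfrac12\delta_{10}+\tfrac12\delta_{30}\right)$$

are violations. They are explained by the thresholds in $[0,20)$, in $[10,30)$, and in $[0,10)\cup[20,30)$, respectively. Any two have a common explanation but the three do not, so ECU is refuted. Under the basic axioms, we show that every preference outside ECU can be refuted by three violations.

Second, let prizes lie in $[0,1]$, let the threshold be $\frac12$, and let the utility at disappointment probability $\pi$ be

$$u_\pi(x)=(1-\pi/2)x\quad\text{for }x\le\tfrac12,\qquad u_\pi(x)=x\quad\text{for }x>\tfrac12.\tag{1}$$

This DM marks down low prizes as they become more likely and leaves high prizes alone. She fails Contextual Substitutability but satisfies our axiom.

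Section 2 reviews related work and Section 3 defines the representations. Section 4 gives the characterization and the uniqueness result. Section 5 treats several thresholds, context-dependent extreme prizes, and approximate versions of the axiom. Section 6 concludes. The proofs are in Appendix A.

## 2 Related Literature

The closest work is Honda and Sun (2026). The model, Axioms 1–4 below, and the calibration of contextual utilities against the extreme prizes are taken from them. They also observe that, under ECU, a failure of independence requires a change of context. Our theorems give a converse that needs no knowledge of the threshold.

Lottery-dependent utility goes back to Becker and Sarin (1987) and Schmidt (2001). Karni and Safra (2000), O'Callaghan (2011), and Scholz and Troccoli Moretti (2026) obtain utilities that are affine on each member of a given family of convex sets or mixture spaces. The four-lottery comparison in Section 5.2, and the gluing of overlapping affine scales, come from this literature. Here the family is not given, and the main task is to show that it exists. Dillenberger and Lu (2026) recover subjective categories of prizes in a different model.

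We measure violations as Chambers and Echenique (2025) do. They assume that all violations are small and approximate the preference by EU. We allow large violations and must locate the thresholds that explain them. Our approximation bounds use the standard halving argument and entropy example for approximately affine functions (Cholewa 1984; Casini and Papini 1993).

The number $\binom{k+2}{2}$ comes from the graph theory of Erdős, Hajnal, and Moon (1964) and Bollobás (1965). That theory does not apply directly, since the thresholds that explain a violation can form arbitrarily many intervals. Lemma 1 supplies the reduction.

## 3 Expected Contextual Utility Representation

### 3.1 Defining the Representation

The prizes are $X=[w,b]$ with $w<b$. The preference $\succsim$ is defined on the set $\mathcal L$ of finitely supported lotteries, and $\delta_x$ denotes the sure prize $x$. A **cut** is a set $[w,d]$ or $[w,d)$ that contains $w$ but not $b$. Throughout, $k\ge1$.

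**Definition 1.** Given cuts $D_1,\dots,D_k$, not necessarily distinct, the **context** of $p$ is $\pi(p)=(p(D_1),\dots,p(D_k))$. A **$k$-threshold functional** has the form

$$V(p)=\sum_x p(x)\,u_{\pi(p)}(x),\qquad u_\pi:X\to\mathbb R.$$

It is **anchored** if $0\le V\le1$ and, for all $\pi$, $u_\pi(w)=0$ and $u_\pi(b)=1$. An **ECU functional** is an anchored 1-threshold functional with $0\le u_\pi\le1$ for all $\pi$. A preference has a representation of one of these kinds if such a functional represents it.

### 3.2 Discussion on the Threshold

EU is the case in which $u_\pi$ does not depend on $\pi$. Outside that case, and apart from normalization, Honda and Sun impose two further requirements. The cut must be closed, and each $x\in(w,b)$ must have $u_\pi(x)\ne u_\mu(x)$ for some $\pi,\mu\in(0,1)$. We call such a representation **regular**.

Allowing $[w,d)$ only leaves open whether $d$ itself is disappointing. Every cut agrees with a closed cut on any finite set of prizes, so no finite set of comparisons can refute closedness. The full preference does determine the cut, as Theorem 2 shows.

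## 4 Representation Theorem and Uniqueness

### 4.1 Axioms

Write $B(t)=t\delta_b+(1-t)\delta_w$. We keep the first four axioms of Honda and Sun.

**Axiom 1 (Weak Order).** $\succsim$ is a weak order.

**Axiom 2 (Monotonicity).** $B(s)\succsim B(t)$ iff $s\ge t$.

**Axiom 3 (Replacement Monotonicity).** $\alpha\delta_b+(1-\alpha)\delta_x\succsim B(\alpha)\succsim\alpha\delta_x+(1-\alpha)\delta_w$ for all $x\in X$ and $\alpha\in[0,1]$.

**Axiom 4 (Weak Solvability).** Every lottery is indifferent to some $B(t)$.

Under Axioms 1, 2, and 4, there is a unique $v:\mathcal L\to[0,1]$ with $p\sim B(v(p))$, and it represents $\succsim$.

**Definition 2.** A pair $(p,q)$ is a **violation** if $p\sim B(s)$ and $q\sim B(t)$, but

$$\tfrac12p+\tfrac12q\not\sim\tfrac12B(s)+\tfrac12B(t).$$

Its **size** is $\left|v(\frac12p+\frac12q)-\frac12v(p)-\frac12v(q)\right|$. A cut $D$ **explains** it if $p(D)\ne q(D)$. A threshold $d\in[w,b)$ explains it if $[w,d]$ does.

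Independence rules out all violations. The next axiom restricts only how they fit together.

**Axiom 5 (Common Explanation).** For any three violations, some threshold explains all three.

The violations need not be distinct, and the threshold may depend on the triple.

**Theorem 1.** *A preference has an ECU representation iff it satisfies Axioms 1–5.*

No continuity is assumed, so the theorem covers the discontinuous binary specification of Honda and Sun.

### 4.2 Interpretation of Common Explanation

In our notation, the candidate threshold of Honda and Sun is

$$\tilde d=\sup\{x<b:\ v(\alpha\delta_x+(1-\alpha)\delta_w)=\alpha v(\delta_x)\text{ for all }\alpha\in[0,1]\}.$$

Their candidate utilities $\phi_x^\alpha$ solve

$$\begin{aligned}v(\alpha\delta_x+(1-\alpha)\delta_b)&=\alpha\phi^\alpha_x+1-\alpha&&\text{if }x\le\tilde d,\\ v(\alpha\delta_w+(1-\alpha)\delta_x)&=(1-\alpha)\phi_x^\alpha&&\text{if }x>\tilde d.\end{aligned}$$

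Contextual Substitutability requires $v(p)=\sum_xp(x)\phi_x^{\alpha}$, where $\alpha=p([w,\tilde d])$. Their regularity condition requires that, if $\tilde d<b$, the map $\alpha\mapsto\phi_x^\alpha$ be nonconstant on $(0,1)$ for each $x\in(w,b)$.

**Corollary 1.** *Assume Axioms 1–4.*

1. *Common Explanation is strictly weaker than Contextual Substitutability.*
2. *If $\tilde d<b$ and the regularity condition holds, then Common Explanation yields a regular ECU representation with cut $[w,\tilde d]$.*

When $\tilde d=b$, Contextual Substitutability simply asserts EU. Theorem 1 therefore contains the sufficiency part of their theorem.

Pairs of violations are not enough, and we can say exactly what they miss.

**Proposition 1.** *Assume Axioms 1–4. Any two violations have a common explanation iff either $\succsim$ has an ECU representation or*

$$v(p)=\sum_xp(x)u(x)+\sum_{1\le i<j\le3}c_{ij}\,p(D_i)\,p(D_j)$$

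*for a function $u$, three distinct cuts, and nonzero numbers $c_{ij}$ that sum to zero.*

The exceptions are quadratic utilities in the sense of Chew, Epstein, and Segal (1991). The proof of Proposition 2 shows that they occur.

### 4.3 Uniqueness

Honda and Sun use regularity to identify the threshold. It is not needed for this purpose either.

**Theorem 2.** *Suppose $\succsim$ has an ECU representation with cut $D$ and is not EU. Then $D$ is the only cut that explains all violations. Every ECU representation of $\succsim$ has this cut, and has the same values $u_\pi(x)$ for $x\in D$, $\pi>0$ and for $x\notin D$, $\pi<1$.*

The remaining values of $u_\pi$ never enter the evaluation of a lottery.

## 5 Extensions

### 5.1 Several Thresholds

A DM may distinguish more than two grades of prizes. We say that $k$ thresholds, or cuts, explain a family of violations if each member is explained by at least one of them. Put

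$$N_k=\binom{k+2}{2}.$$

**Theorem 3.** *A preference has an anchored $k$-threshold representation iff it satisfies Axioms 1, 2, and 4 and any $N_k$ violations can be explained by $k$ thresholds.*

### 5.2 Removing the Anchors

Anchoring is a substantive restriction. For instance, the upside-potential model of McGranaghan et al. (2025) has $u_\pi(x)=u(x)+(1-\pi)\kappa(x)\mathbf 1_{\{x>d\}}$, so the utility of $b$ depends on the context. To cover such models, we replace $B(s)$ and $B(t)$ in Definition 2 by arbitrary lotteries.

**Definition 3.** A **reversal** consists of two pairs $(p,p')$ and $(q,q')$ such that $p\sim q$ and $p'\sim q'$, but $\frac12p+\frac12p'\not\sim\frac12q+\frac12q'$. A cut $D$ explains it if $p(D)\ne p'(D)$ or $q(D)\ne q'(D)$.

A preference is **strictly monotone** if $p\succ q$ whenever $p\ne q$ and $p$ first-order stochastically dominates $q$. It is **mixture continuous** if the sets $\{\alpha:\alpha p+(1-\alpha)q\succsim r\}$ and $\{\alpha:r\succsim\alpha p+(1-\alpha)q\}$ are always closed.

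**Theorem 4.** *A strictly monotone, mixture continuous weak order has a $k$-threshold representation on $\mathcal L^\circ=\mathcal L\setminus\{\delta_w,\delta_b\}$ iff any $N_k$ reversals can be explained by $k$ thresholds.*

Monotonicity already ranks $\delta_w$ last and $\delta_b$ first. We omit them because their utility can be infinite, as with $\sum_xp(x)x+\ln(1-p(w))$.

The number $N_k$ is optimal in Theorems 1, 3, and 4.

**Proposition 2.** *For every $k$, some strictly monotone, mixture continuous preference satisfies Axioms 1–4 and has no $k$-threshold representation, even on $\mathcal L^\circ$, although any $N_k-1$ violations, and any $N_k-1$ reversals, can be explained by $k$ thresholds.*

### 5.3 Approximate Explanation

An observer may wish to disregard small violations. The characterization survives, with constants that do not depend on the number of prizes involved.

**Theorem 5.** *There are constants $A_k$ and $A_k'$, depending only on $k$, with the following property. Let $0<\varepsilon\le\frac12$. Assume Axioms 1, 2, and 4, and suppose that any $N_k$ violations of size greater than $\varepsilon$ can be explained by $k$ thresholds.*

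1. *If $k=1$, then either one cut explains all violations of size greater than $\varepsilon$, or no violation has size greater than $45\varepsilon$.*
2. *For every $k$, there are $k$ cuts that explain all violations of size greater than $A_k\varepsilon$.*
3. *If $\succsim$ weakly respects first-order stochastic dominance, then some $k$-threshold functional $V$ satisfies*
$$\sup_{p\in\mathcal L}|v(p)-V(p)|\le A_k'\,\varepsilon\ln(1/\varepsilon).$$
*For $k=1$, it can be chosen to be an ECU functional. For every $k$, the order $\varepsilon\ln(1/\varepsilon)$ is optimal as $\varepsilon\to0$.*

## 6 Empirical Implications and Concluding Remarks

A violation is documented by three indifferences: one for each lottery and one for their mixture. Given Axioms 1–4, every failure of ECU is therefore certified by at most nine indifferences, with no estimate of the threshold or the utilities. This bounds the size of a refutation, not the effort needed to find one.

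We have not optimized the constants in Theorem 5. We also leave open the characterization of the unanchored model without continuity and strict monotonicity.

## Appendix A: Proofs

### Notation and Lemmas

The letter $Y$ denotes a finite set $\{w=x_0<\dots<x_n=b\}$, and $\Delta(Y)$ is the set of lotteries on $Y$. **Gap** $i$ lies between $x_{i-1}$ and $x_i$. The coordinates $F_i(p)=p([w,x_{i-1}])$ identify $\Delta(Y)$ with $\{0\le F_1\le\dots\le F_n\le1\}$.

A pair $(p,q)$ **moves** the gaps in $S(p,q)=\{i:F_i(p)\ne F_i(q)\}$. A reversal moves the gaps moved by either of its pairs. A cut $D$ **occupies** gap $i$ if $D\cap Y=\{x_0,\dots,x_{i-1}\}$. It then explains exactly those violations and reversals in $\Delta(Y)$ that move gap $i$.

For a set $K$ of gaps, a **$K$-slice** is a subset of $\Delta(Y)$ obtained by fixing $F_i$ for all $i\in K$. Let $\mathcal G_Y$ be the family of sets $S(p,q)$ with at most two elements, where $(p,q)$ ranges over the violations in $\Delta(Y)$.

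For a real function $f$, put $e_f(p,q)=|f(\frac12p+\frac12q)-\frac12f(p)-\frac12f(q)|$. If $p+q=p'+q'$, then

$$|f(p)+f(q)-f(p')-f(q')|\le2e_f(p,q)+2e_f(p',q').\tag{2}$$

**Lemma 1.** *Partition the gaps outside $K$ into $m$ intervals, and let $f$ be a real function on a $K$-slice. Suppose $e_f(p,q)\le\varepsilon$ whenever $S(p,q)$ lies in the union of at most two of the intervals. Then $e_f\le m(2m-1)\varepsilon$ on the whole slice.*

*Proof.* Fix $p,q$ in the slice. We first pass from $p$ to $q$ by switching the coordinates of one interval at a time, keeping the vector nondecreasing. This can fail only where one interval ends at $i$ and the next begins at $i+1$.

If $F_i(q)\le F_{i+1}(p)$, switch the left interval before the right one. Otherwise $F_i(p)\le F_{i+1}(p)<F_i(q)\le F_{i+1}(q)$, and we switch the right one first. These requirements orient edges of a path, so they contain no cycle and some order satisfies them all. We obtain lotteries $p=\gamma_0,\gamma_1,\dots,\gamma_m=q$ in the slice.

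Put $r_{a,c}=\frac12\gamma_a+\frac12\gamma_c$. Telescoping gives

$$f(p)+f(q)-2f(\tfrac12p+\tfrac12q)=\sum_{a,c=1}^m\big[f(r_{a,c})+f(r_{a-1,c-1})-f(r_{a-1,c})-f(r_{a,c-1})\big].$$

The four lotteries in a bracket differ on at most two intervals. By (2), the bracket is at most $4\varepsilon$ in absolute value. If $a=c$, its last two lotteries coincide and the bound is $2\varepsilon$. Hence $2e_f(p,q)\le4m(m-1)\varepsilon+2m\varepsilon$. ∎

**Lemma 2.**

*(a) Let $\mathcal G$ be a finite family of sets of size one or two. If any $N_k$ members can be met by a set of at most $k$ points, then so can all of $\mathcal G$.*

*(b) If every finite part of a family of violations or reversals can be explained by $k$ cuts, then so can the whole family.*

*Proof.* (a) Bollobás (1965) proved the following. If $|P_i|\le a$ and $|Q_i|\le c$ for $i=1,\dots,m$, and $P_i\cap Q_j=\emptyset$ exactly when $i=j$, then $m\le\binom{a+c}{a}$.

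If (a) fails, take a minimal subfamily $P_1,\dots,P_m$ that cannot be met by $k$ points. Let $Q_i$ be a set of at most $k$ points meeting every member other than $P_i$. It misses $P_i$, so $m\le N_k$, contrary to the hypothesis.

(b) The cuts are the lower sets that contain $w$ and omit $b$. They form a closed, hence compact, subset of $\{0,1\}^X$. Whether a $k$-tuple of cuts explains a given violation or reversal depends on finitely many coordinates, so the tuples that do form a closed set. These closed sets have the finite intersection property. ∎

**Lemma 3.** *Assume Axioms 1, 2, and 4. Let $\eta\ge0$, and suppose $k$ cuts explain all violations of size greater than $\eta$. There is a $k$-threshold functional $V$ with these cuts, with $u_\pi(w)=0$ and $u_\pi(b)=1$, and with the following properties.*

*(a) If $\eta=0$, then $V=v$.*

*(b) If $\eta>0$ and $\succsim$ weakly respects stochastic dominance, then, with $M=\lceil1/\eta\rceil$,*
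$$|v-V|\le4k\eta+(k+1)\eta\,(1+2\lceil\log_2M\rceil).$$

*(c) If $k=1$ and Axiom 3 holds, then $V$ is an ECU functional.*

*Proof.* The cuts divide $X$ into nonempty cells $C_0<\dots<C_l$, where $1\le l\le k$. Choose $a_j\in C_j$ with $a_0=w$ and $a_l=b$. Fix a context $\pi$, let $m_j$ be the probability that it gives to $C_j$, and put $r=\sum_jm_j\delta_{a_j}$. For a lottery $s$ on $C_j$, define

$$g_j(s)=v\big(r+m_j(s-\delta_{a_j})\big)-v(r).$$

Choose numbers $c_j$ with $c_0=0$, $c_l=1$, and $\sum_jm_jc_j=v(r)$. This is possible if some middle cell has positive probability. Otherwise $r=B(m_l)$, and the last equation holds automatically. For $x\in C_j$, set

$$u_\pi(x)=c_j+g_j(\delta_x)/m_j,$$

reading $0/0$ as $0$. Then $u_\pi(w)=0$ and $u_\pi(b)=1$.

Write a lottery with context $\pi$ as $p=\sum_jm_jp_j$, where $p_j$ is a lottery on $C_j$. Then

$$V(p)=v(r)+\sum_j\sum_xp_j(x)g_j(\delta_x).\tag{3}$$

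Let $p^{(j)}=r+\sum_{i\le j}m_i(p_i-\delta_{a_i})$. We have $p^{(j)}+r=p^{(j-1)}+\big(r+m_j(p_j-\delta_{a_j})\big)$, and all four lotteries have context $\pi$. Applying (2) for $j=1,\dots,l$ gives

$$\Big|v(p)-v(r)-\sum_jg_j(p_j)\Big|\le4k\eta.\tag{4}$$

Each $g_j$ is bounded and satisfies $e_{g_j}\le\eta$. On a segment, let $E$ be the supremum of the distance between $g_j$ and its chord. Every point of the segment is the midpoint of an endpoint and some point of the segment, so $E\le E/2+\eta$, that is, $E\le2\eta$. Splitting the support of $s$ into halves repeatedly yields

$$\Big|g_j(s)-\sum_xs(x)g_j(\delta_x)\Big|\le2\eta\lceil\log_2|\operatorname{supp}s|\rceil.\tag{5}$$

Part (a) follows from (3)–(5).

For (b), the values $g_j(\delta_x)$ lie in an interval of length one. Divide the support of $s$ into at most $M$ groups, on each of which these values vary by at most $\eta$. Moving the mass of each group to its largest prize gives a dominating lottery with at most $M$ prizes. Applying (5) to that lottery shows that

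$$g_j(s)\le\sum_xs(x)g_j(\delta_x)+\eta+2\eta\lceil\log_2M\rceil.$$

Using the smallest prizes gives the matching lower bound. Now use (3) and (4).

For (c), let $D$ be the cut. The construction reads

$$\begin{aligned}\pi u_\pi(x)&=v(\pi\delta_x+(1-\pi)\delta_b)-(1-\pi)&&(x\in D),\\(1-\pi)u_\pi(x)&=v(\pi\delta_w+(1-\pi)\delta_x)&&(x\notin D).\end{aligned}\tag{6}$$

Axiom 3 and $0\le v\le1$ give $0\le u_\pi\le1$ on cells of positive probability. On a null cell, $u_\pi$ equals $0$ or $1$. ∎

### Proof of Theorems 1 and 3

**Sufficiency.** Fix $Y$. By hypothesis and Lemma 2(a), a set $K$ of at most $k$ gaps meets every member of $\mathcal G_Y$. Apply Lemma 1 to $v$ with $\varepsilon=0$, taking each gap outside $K$ as an interval. It shows that no $K$-slice contains a violation. Thus $k$ cuts explain all violations in $\Delta(Y)$.

By Lemma 2(b), $k$ cuts explain all violations in $\mathcal L$. Lemma 3(a) gives an anchored representation. For Theorem 1, note that $N_1=3$ and use Lemma 3(c).

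**Necessity.** An anchored functional satisfies $V(B(t))=t$ and $0\le V\le1$. Hence Axioms 1, 2, and 4 hold, and $V=v$. Since $V$ is affine on each context, its cuts explain all violations. For finitely many violations, take $Y$ containing their prizes and replace each cut $D$ by the threshold $\max(D\cap Y)$. For an ECU functional, Axiom 3 follows from $0\le u_\pi\le1$. ∎

### Proof of Corollary 1

Contextual Substitutability makes $v$ affine wherever $p([w,\tilde d])$ is constant. So $\tilde d$ explains every violation, and there are none if $\tilde d=b$.

The preference in (1) has an ECU representation and hence satisfies Axioms 1–5. It has $v(\alpha\delta_x+(1-\alpha)\delta_0)=\alpha v(\delta_x)$ for every $x$, so $\tilde d=1$. Contextual Substitutability would then give $\frac12\delta_{1/2}+\frac12\delta_1$ the value $5/8$, whereas its value is $11/16$. This proves part 1.

For part 2, take the representation from Theorem 1, with cut $D$. Since $v$ is affine on lotteries supported in $D$, we have $D\subseteq[w,\tilde d]$. Suppose $x\in[w,\tilde d]\setminus D$. Then $w<x<b$, and $\alpha\delta_x+(1-\alpha)\delta_b$ has context $0$. So $\phi_x^\alpha=u_0(x)$ for all $\alpha\in(0,1)$, contrary to the regularity condition.

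Therefore $D=[w,\tilde d]$. By (6), $u_\alpha(x)=\phi_x^\alpha$ for $\alpha\in(0,1)$, and the representation is regular. ∎

### Proof of Theorem 2 and Proposition 1

**Lemma 4.** *Assume Axioms 1, 2, and 4, and suppose $\mathcal G_Y$ contains no singleton. Then $v$ equals on $\Delta(Y)$ a polynomial $P(F_1,\dots,F_n)$ that is affine in each variable. A pair $\{i,j\}$ belongs to $\mathcal G_Y$ iff $F_iF_j$ divides a monomial of $P$. For each degree of at least two, the coefficients of that degree sum to zero.*

*Proof.* On a segment that moves one gap, $v$ is bounded and preserves midpoints, so it is affine. Hence $v$ is a polynomial of the stated kind on each open box in the interior of $\Delta(Y)$. Overlapping boxes give the same polynomial, and the interior is connected, so one polynomial $P$ serves throughout the interior.

For the boundary, use downward induction on the size of the support. If $p$ lacks full support, there are two adjacent prizes of which exactly one is in its support. Small transfers from that prize to the other enlarge the support, so $v=P$ at the resulting lotteries. Both functions are affine along this segment, so $v(p)=P(p)$.

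For the pair with coordinates $F(r)\pm(h\mathbf e_i+h'\mathbf e_j)$, where $\mathbf e_i,\mathbf e_j$ are unit vectors, $e_v$ equals $|hh'\,\partial_i\partial_jP(F(r))|$. This gives the second claim. The third follows from $P(t,\dots,t)=v(B(1-t))=1-t$. ∎

*Proof of Theorem 2.* Suppose two distinct cuts each explain all violations. For every sufficiently large $Y$ they occupy distinct gaps $i,j$, and so $\mathcal G_Y\subseteq\{\{i,j\}\}$. By Lemma 4, the only possible nonlinear monomial is $F_iF_j$, and its coefficient is zero. Thus $v$ is affine on every such $\Delta(Y)$, and $\succsim$ is EU, a contradiction.

The cut of any ECU representation explains all violations, so it equals $D$. Any such representation has $V=v$ and therefore satisfies (6), which determines the stated utilities. ∎

*Proof of Proposition 1.* Under the quadratic formula, every violation changes at least two of the three numbers $p(D_i)$. Any two violations therefore have a common explanation. The same holds under ECU by Theorem 1.

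Conversely, suppose any two violations have a common explanation but there is no ECU representation. By Theorem 1, some three violations have none. Consider only sets $Y$ that contain their prizes.

The members of $\mathcal G_Y$ intersect pairwise. They have no common gap, since by Lemma 1 every violation in $\Delta(Y)$ would move it. Hence $\mathcal G_Y$ consists of the three pairs from a set of three gaps. In Lemma 4, the only possible cubic monomial then has coefficient zero. This gives the required formula on $\Delta(Y)$, with nonzero quadratic coefficients that sum to zero.

Now let $Y\subseteq Y'$. If two of the three gaps for $Y'$ lay in one gap of $Y$, every violation in $\Delta(Y)$ would move that gap, which is impossible. So they lie in distinct gaps of $Y$. By uniqueness of polynomial coefficients, these are the three gaps for $Y$, and the $c_{ij}$ agree.

The sets of prizes below the first, second, and third gap are thus consistent as $Y$ grows. Their unions are three distinct cuts. The difference between $v$ and the resulting quadratic term is affine on every $\Delta(Y)$, so it has the form $\sum_xp(x)u(x)$. ∎

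### Proof of Theorem 4

**Necessity.** We show that the cuts of a representation explain every reversal. For finitely many reversals they can then be replaced by thresholds, as above. Let $p\sim q$ and $p'\sim q'$, with $\pi(p)=\pi(p')$ and $\pi(q)=\pi(q')$. If all four lotteries lie in $\mathcal L^\circ$, the two mixtures have the same value.

Otherwise we may assume by symmetry that $p\in\{\delta_w,\delta_b\}$. Strict monotonicity gives $q=p$, so all four lotteries have the same context. If $p'=p$, they all coincide. If not, then $p'$, $q'$, and both mixtures lie in $\mathcal L^\circ$, and $V(p')=V(q')$ again gives the mixtures equal values.

**Sufficiency.** Strict monotonicity and mixture continuity imply Axioms 2 and 4. So $v$ is defined, is continuous on segments, and maps $\mathcal L^\circ$ into $(0,1)$.

It is also continuous on each $\Delta(Y)$. Indeed, for $\lambda\in(0,1)$, all lotteries close enough to $p$ lie between $(1-\lambda)p+\lambda\delta_w$ and $(1-\lambda)p+\lambda\delta_b$ in the dominance order.

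**Lemma 5.** *Let $K$ omit at least one gap of $Y$. Suppose every reversal in $\Delta(Y)$ that moves at most two gaps moves a gap in $K$. Then there is a continuous, strictly increasing $\varphi:[0,1]\to[-\infty,\infty]$ such that $\varphi\circ v$ is finite and affine on each $K$-slice with more than one element. It is unique up to a positive affine transformation.*

*Proof.* Let $i\notin K$, and take an open segment of full-support lotteries along which only $F_i$ varies. On it, $-F_i=\chi\circ v$ for a continuous, strictly increasing function $\chi$ on an open interval. Call $\chi$ an $i$-chart. The full-support lotteries are connected and dense in $\Delta(Y)$, so $v$ maps them onto $(0,1)$. Thus, for each $i\notin K$, the domains of the $i$-charts cover $(0,1)$.

Take two charts $\chi,\chi'$ and two values in their common domain. The corresponding pairs on the two segments move at most two gaps, both outside $K$. They do not form a reversal, so their midpoints are indifferent. Hence $\chi'\circ\chi^{-1}$ preserves midpoints and, being continuous and increasing, is positive affine.

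Call a function on an open interval *admissible* if it is locally a positive affine transformation of a chart. Two admissible functions on an interval are related by an affine map whose coefficients are locally constant, hence constant. An admissible function therefore extends uniquely over any chart domain that overlaps its own. Each compact subinterval of $(0,1)$ is covered by finitely many chart domains, so we obtain an admissible $\varphi$ on $(0,1)$. Extend it to the endpoints by limits.

Now take a nondegenerate segment that moves only gaps in $\{i,j\}$, where $i,j\notin K$. Near an interior point of the segment, its values lie in the domain of an $i$-chart. Match two nearby points with indifferent lotteries on the segment of that chart. This is not a reversal, so $\varphi\circ v$ locally preserves midpoints on our segment. By continuity it is affine on the open segment, and thus finite and affine on the closed one.

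By the first step in the proof of Lemma 1, any two points of a slice are joined by segments that each move one gap. So $\varphi\circ v$ is finite on every slice with more than one element. Lemma 1 and continuity show that it is affine there. Finally, any $\varphi$ with the stated properties is admissible on $(0,1)$, which gives uniqueness. ∎

Fix $Y$. By Lemma 2(a), some set $K$ of at most $k$ gaps contains a gap moved by each reversal in $\Delta(Y)$ that moves at most two gaps. Then every reversal in $\Delta(Y)$ moves a gap in $K$. This is trivial if $K$ contains all gaps, and follows from Lemma 5 otherwise. By Lemma 2(b), there are $k$ cuts that explain all reversals in $\mathcal L$.

Choose $Y_0$ with $k+2$ prizes. For $Y\supseteq Y_0$, apply Lemma 5 to the gaps occupied by these cuts, obtaining $\varphi_Y$. This function also has the stated properties for $Y_0$. By uniqueness, we may take all the $\varphi_Y$ equal to one function $\varphi$.

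Thus $V=\varphi\circ v$ is finite and affine on each context, except possibly one consisting of $\delta_w$ or $\delta_b$ alone. Those contexts do not meet $\mathcal L^\circ$. On the others, use the construction in Lemma 3 with $V$ in place of $v$ and with every $c_j=V(r)$. Since $V$ is affine, (4) and (5) hold with no error. This gives the representation. ∎

### Proof of Proposition 2

Choose $d_1<\dots<d_{k+2}$ in $[w,b)$, and let $G_i(p)=p([w,d_i])$. Choose nonzero numbers $c_{ij}$, $i<j$, with $\sum c_{ij}=0$ and $\sum|c_{ij}|\le\frac1{2(k+2)}$. Consider the preference represented by

$$W(p)=\frac12\sum_xp(x)\frac{x-w}{b-w}+\frac1{2(k+2)}\sum_i\big(1-G_i(p)\big)+\sum_{i<j}c_{ij}G_i(p)G_j(p).$$

The last two terms together are nonincreasing in each $G_i$, so the preference is strictly monotone. It is mixture continuous, and $W(B(t))=t$. Hence Axioms 1–4 hold and $v=W$.

Every violation changes at least two of the $G_i$. It is explained by the $k$ thresholds $\{d_h:h\ne i,j\}$ unless it changes exactly $G_i$ and $G_j$. There are $N_k$ pairs $\{i,j\}$, and each violation excludes at most one. So any $N_k-1$ violations can be explained. The same holds for reversals, because at least one pair in a reversal is a violation.

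Now take any $k$ cuts. Two of the sets $[w,d_h]$, say those with $h=i,j$, are not among them. Choose $Y$ so that distinct sets among the cuts and the $[w,d_h]$ occupy distinct gaps, and so that some gap is unoccupied. Let $r$ have full support on $Y$.

Changing the two coordinates $G_i,G_j$ of $r$ together by $\pm t$ gives a violation $(p,p')$ of size $|c_{ij}|t^2$. On the line through $r$ that moves the unoccupied gap, $W$ is affine with nonzero slope. For small $t$, that line therefore contains $q\sim p$ and $q'\sim p'$. This is a reversal that the cuts do not explain. By the necessity argument for Theorem 4, no representation uses these cuts. ∎

### Proof of Theorem 5

For a set $S$ of gaps of $Y$, let $\nu(S)$ be the supremum of $e_v(p,q)$ over pairs in $\Delta(Y)$ with $S(p,q)\subseteq S$. Call $S$ **large** if $\nu(S)>\varepsilon$. By hypothesis, any $N_k$ large sets can be met by $k$ gaps.

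**Part 1.** Suppose some violation has size greater than $45\varepsilon$, and let $Y$ contain its prizes. By Lemma 2(b), it suffices to find, for every such $Y$, a gap that belongs to all large sets.

If there is none, the complement of each single gap is large. Starting from the left, partition the gaps into intervals $J_1,\dots,J_m$, each as long as possible subject to having a large complement. The empty set is not large, so $m\ge2$.

For $a\ne c$, the complement of $J_a$, the complement of $J_c$, and $J_a\cup J_c$ have no common gap. Hence $J_a\cup J_c$ is not large. If $m\le5$, Lemma 1 bounds all violations in $\Delta(Y)$ by $45\varepsilon$.

If $m\ge6$, consider the intervals $J_1\cup J_2$, $J_3\cup J_4$, and $J_5\cup\dots\cup J_m$. By maximality, none has a large complement. So no union of two of them is large, and Lemma 1 gives the bound $15\varepsilon$. Both cases contradict the choice of $Y$.

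**Part 2.** We use the Tardos–Kaiser theorem (Tardos 1995; Kaiser 1997) in the following form. If a finite family of unions of at most two closed intervals has no $k+1$ pairwise disjoint members, then it can be met by $3k$ points.

Put $m=6k(k+1)+1$ and $A=m(2m-1)$, and fix $Y$. Since $N_k\ge k+1$, there are no $k+1$ pairwise disjoint large sets. So a set $T$ of at most $3k$ gaps meets every large union of at most two intervals.

For $t\in T$, consider the intervals $I$ disjoint from $T$ with $\nu(\{t\}\cup I)>A\varepsilon$. Select one with the smallest right endpoint, discard those that meet it, and repeat. Call $t$ **heavy** if at least $k+1$ intervals are selected. Let $T_t$ consist of the right endpoints of the first $k$ selected intervals, or of all of them if there are fewer. If $t$ is not heavy, $T_t$ meets every interval considered for $t$.

The set $T'=T\cup\bigcup_tT_t$ has at most $3k(k+1)$ elements. Partition the gaps into at most $m$ **blocks**: the singletons of $T'$ and the maximal intervals of its complement. By Lemma 2(a), applied with blocks as points, there is a collection $\mathcal U$ of at most $k$ blocks such that no union of at most two other blocks is large. By Lemma 1, every set that avoids the blocks in $\mathcal U$ has $\nu\le A\varepsilon$.

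If $t$ is heavy, no block meets two of its first $k+1$ selected intervals, because the points of $T_t$ separate them. One of these intervals therefore avoids the blocks in $\mathcal U$. It follows that $\{t\}\in\mathcal U$.

Let $K=\{t\in T':\{t\}\in\mathcal U\}$, and consider two blocks disjoint from $K$, possibly equal. At least one of the following cases applies.

- Neither lies in $T$. Then their union is not large.
- Both are singletons of $T'$. Then neither belongs to $\mathcal U$, so their union is not large.
- One is $\{t\}\subseteq T$ and the other avoids $T'$. Then $t$ is not heavy, so their union has $\nu\le A\varepsilon$.

By Lemma 1, every violation within a $K$-slice has size at most $A^2\varepsilon$. Lemma 2(b) completes the proof, with $A_k=A^2$.

**Part 3.** The upper bound follows from Part 2 and Lemma 3(b) with $\eta=A_k\varepsilon$. Respect for dominance implies Axiom 3, so Lemma 3(c) applies when $k=1$.

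For optimality, let $\varepsilon$ be small and put $n=\lfloor1/(2\sqrt\varepsilon)\rfloor\ge2$. Partition $X$ into nonempty intervals $C_0<\dots<C_{n+1}$. Define $\psi(t)=-t\ln(t+1/n)$ and

$$W(p)=\sum_{j=0}^{n+1}\frac j{n+1}\,p(C_j)+\varepsilon\sum_{j=1}^n\psi(p(C_j)).$$

On $[0,1]$ we have $|\psi'|\le1+\ln n\le n$. Also $2n\varepsilon\le1/(n+1)$. Hence moving mass to a higher prize never lowers $W$. Since $W(B(t))=t$, the preference represented by $W$ respects dominance, satisfies Axioms 1–4, and has $v=W$.

For $t>0$,

$$-\frac1t\le\psi''(t)=-\frac{t+2/n}{(t+1/n)^2}\le0.$$

So the gain in $\sum_j\psi(p(C_j))$ from an even mixture lies between zero and the corresponding gain in Shannon entropy, which is at most $\ln2$. No violation has size greater than $\varepsilon$, and the hypothesis of the theorem holds.

Choose one prize from each of $C_1,\dots,C_n$. For any $k$-threshold functional $V$, some $m\ge n/(k+1)$ of these prizes are separated by none of its cuts. Then $V$ is affine on the lotteries over them. The value of $W$ at the uniform lottery on these prizes exceeds the average of its values at the sure prizes by

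$$\varepsilon\Big[\ln\Big(1+\frac1n\Big)-\ln\Big(\frac1m+\frac1n\Big)\Big]\ge\varepsilon\ln\frac n{k+2}.$$

Therefore

$$\sup_{p\in\mathcal L}|v(p)-V(p)|\ge\frac\varepsilon2\ln\frac n{k+2}=\Big(\frac14-o(1)\Big)\,\varepsilon\ln\frac1\varepsilon.\qquad\blacksquare$$
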